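# The Erdős–Taylor law for critical branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many particles of a critical branching random walk can share a site. On $\mathbb Z^2$, given survival to generation $n$, the most crowded site of that generation holds $(\kappa_2+o(1))(\log n)^2$ particles. On $\mathbb Z^4$, given total progeny $n$, the most visited site is visited $(\kappa_4+o(1))(\log n)^2$ times. Both constants are explicit, and in both cases we find the exponent for the number of thick points at every thickness. We also find the exact constant in the stretched-exponential tail of the local time on $\mathbb Z^4$, and prove a law of large numbers for the maximal occupancy in every dimension $d\ge3$.

## 1. Introduction

Start a critical branching random walk on $\mathbb Z^d$ from one particle at $0$. Let $Z_n(x)$ be the number of particles at $x$ in generation $n$, and put

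$$Z_n=\sum_xZ_n(x),\qquad V_n=\max_xZ_n(x),\qquad L(x)=\sum_nZ_n(x).$$

Let $\zeta$ be the total progeny and $M$ the largest distance from the origin reached by a particle.

Hou and Zhu [10] found the tail of $M$, and the limit law of $\zeta$ given that $M$ is large, in terms of super-Brownian motion. We ask how such a large population is distributed among the sites. The scaling limit cannot answer this once it is a singular measure, which happens for $Z_n(\cdot)$ when $d\ge2$ and for $L$ when $d\ge4$.

In the two critical dimensions, the question is the branching analogue of the Erdős–Taylor problem [9] on the most visited site of planar random walk. That problem was solved by Dembo, Peres, Rosen and Zeitouni [8].

### 1.1 Previous results

* **One generation.** Lalley and Zheng [14] partly answered a question of Révész [16]. For offspring laws with an exponential moment, and given $Z_n>0$, they showed that $V_n$ has order $\log n$ if $d\ge3$. For $d=2$ they placed its order between $\log n$ and $(\log n)^2$. Bai, Chen and Lin [5] recently found the limit law at a *typical* planar site, and record that the order of $V_n$ is still unknown.
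* **Local time on $\mathbb Z^4$.** Angel, Hutchcroft and Járai [2] proved $\mathbb P(L(0)\ge\ell)=\exp(-\Theta(\sqrt\ell))$, and an off-diagonal version, with unmatched constants; see also [3]. Chen and Lin [7] found the limit law of $L(x)/\log|x|$ given $L(x)>0$.
* **Thick points in dimension four.** Berestycki, Hutchcroft and Jego [6] found the sharp tail exponents and the thick point spectrum for the number of *pioneers* (first entrances to a ball) of branching Brownian motion. For the occupation measure of branching random walk, they obtained lower bounds at all thicknesses. Their matching upper bounds cover only a suboptimal initial range.

### 1.2 New results

A particle at $x$ is replaced by $N$ children at $x+X_1,\dots,x+X_N$. Different particles reproduce independently and with the same law. We assume throughout:

* $\mathbb EN=1$, $\sigma^2=\operatorname{Var}N>0$, and $\mathbb Ee^{cN}<\infty$ for some $c>0$.
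* The probability measure $\theta(x)=\mathbb E\#\{i:X_i=x\}$ is symmetric, and its support is finite and generates $\mathbb Z^d$.

The variables $N,X_1,X_2,\dots$ may be dependent. In particular, siblings may jump independently, or together as in [10]. Some tail assumption on $N$ is necessary: with a polynomial tail, a single family makes $V_n$ polynomially large.

Let $\Gamma$ be the covariance matrix of $\theta$, and let $\mathsf p\in\{1,2\}$ be the period of the $\theta$-walk. Set

$$\kappa_2=\frac{\mathsf p\,\sigma^2}{8\pi\sqrt{\det\Gamma}}\quad(d=2),\qquad \kappa_4=\frac{\sigma^2}{16\pi^2\sqrt{\det\Gamma}}\quad(d=4).$$

For simple random walk steps, $\kappa_2=\sigma^2/(2\pi)$ and $\kappa_4=\sigma^2/\pi^2$. For the lazy walk of [5, 14], $\kappa_2=5\sigma^2/(16\pi)$.

**Theorem 1.** *Let $d=2$ and $0<\alpha<1$. Conditionally on $Z_n>0$, in probability,*

$$\frac{V_n}{(\log n)^2}\to\kappa_2,\qquad \frac{\log\#\{x:Z_n(x)\ge\alpha\kappa_2(\log n)^2\}}{\log n}\to1-\alpha .$$

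**Theorem 2.** *Let $d=4$ and $0<\alpha<1$. Condition either on $M\ge n^{1/4}$, or on $\zeta=n$ along the $n$ for which this is possible. Then, in probability,*

$$\frac{\max_xL(x)}{(\log n)^2}\to\kappa_4,\qquad \frac{\log\#\{x:L(x)\ge\alpha\kappa_4(\log n)^2\}}{\log n}\to1-\alpha .$$

**Theorem 3.** *Let $d=4$. As $|x|+\ell\to\infty$ with $\ell\ge1$,*

$$-\log\mathbb P(L(x)\ge\ell)\sim I(x,\ell):=\inf_{t>0,\ e^t\ge|x|}\Big(2t+\frac{\ell}{4\kappa_4t}\Big).$$

*In particular, $\mathbb P(L(0)\ge\ell)=\exp\big(-(1+o(1))\sqrt{2\ell/\kappa_4}\big)$.*

Thus the transition between exponential and stretched-exponential tails, found in [6] for Brownian pioneers, holds for the lattice local time itself.

**Theorem 4.** *Let $d\ge3$, and let the $X_i$ be i.i.d. and independent of $N$. Then*

$$\lambda_*=\sup\Big\{\lambda\ge0:\ \sup_{n,x}\mathbb Ee^{\lambda Z_n(x)}<\infty\Big\}$$

*lies in $(0,\infty)$, and conditionally on $Z_n>0$, $V_n/\log n\to1/\lambda_*$ in probability.*

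Theorems 1 and 4 give the first-order behaviour of $V_n$ in every dimension $d\ge2$.

### 1.3 Method

Viewed in space-time, the planar process has the same volume growth and Green function bounds as the walk on $\mathbb Z^4$. One proof therefore covers both cases.

We obtain the sharp one-site tail from a supersolution (Section 3) and from moments of logarithmic order (Section 4). Generating-function comparisons were used for this model in [6, 14], and moments in [2].

The main new tool is Proposition 6. It controls two sites, or two scales, at once, using a test function that needs to solve the relevant nonlinear equation only approximately in $\ell^1$. Section 6 then applies the truncated second moment method of [8], with finitely many scales as in [12].

## 2. Preliminaries

Constants $c,C$ may depend on the reproduction law and on parameters declared fixed. They never depend on $R$, $n$ or the sites. Throughout, $R$ is large and

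$$T=\log R .$$

### 2.1 Standard facts

Let $\mathcal H$ be the height of the genealogical tree.

**(F1)** We have $\mathbb P(Z_n>0)\sim2/(\sigma^2n)$, and $Z_n/n$ given $Z_n>0$ converges to an exponential law [4]. Hence, if $k=o(n)$ and $\delta>0$, then $\mathbb P(Z_{n-k}\ge n^{1-\delta}\mid Z_n>0)\to1$.

**(F2)** Along admissible $n$, $\mathbb P(\zeta=n)\sim cn^{-3/2}$ [13], and $\mathcal H/\sqrt n$ is tight given $\zeta=n$ [1]. By Gnedenko's local limit theorem [11, Theorem 4.2.1], independent copies of $\zeta$ satisfy $\sup_i\mathbb P(\zeta_1+\dots+\zeta_j=i)\le Cj^{-2}$.

**(F3)** The probability that a particle of generation at most $h$ has moved distance at least $r$ in $\mathbb Z^d$ is at most $Che^{-cr^2/h}$. This follows from a first moment bound and Hoeffding's inequality. Together with (F1), it gives $\mathbb P(M\ge r)\le r^{-2+o(1)}$.

### 2.2 A common framework

Until Section 9, $d\in\{2,4\}$ and $\beta=d\kappa_d$.

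* If $d=4$, let $\Lambda=\mathbb Z^4$, $\|z\|=|z|$ and $\xi_i=X_i$.
* If $d=2$, let $\Lambda$ be the subgroup of $\mathbb Z^2\times\mathbb Z$ generated by $\operatorname{supp}\theta\times\{1\}$. It has index $\mathsf p$. Let $\|(x,t)\|=|x|+|t|^{1/2}$ and $\xi_i=(X_i,1)$.

In both cases $\|\cdot\|$ is symmetric and subadditive. Put $\langle z\rangle=\max(1,\|z\|)$ and $B_r=\{z\in\Lambda:\|z\|<r\}$. Then $B_1=\{0\}$, and $|B_r|\asymp r^4$ for $r\ge1$.

Under $\mathbb P_z$, we run the branching walk on $\Lambda$ from $z$ with displacements $\xi_i$; we write $\mathbb P=\mathbb P_0$. Let $L(y)$ be the number of particles ever at $y$. Thus $L((x,n))=Z_n(x)$ when $d=2$.

For $D\subset\Lambda$, let $L_D(y)$ count only the particles at $y$ whose whole ancestral line, including the particle itself, lies in $D$. Write $L_D[\phi]=\sum_yL_D(y)\phi(y)$.

The operator $Pf(z)=\mathbb E\sum_if(z+\xi_i)$ is the transition operator of a random walk with a finite set of steps $\mathcal S$. Its free and killed Green functions are

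$$g(z)=\mathbb E_zL(0),\qquad G_D(z,y)=\mathbb E_zL_D(y).$$

Note that $(I-P)(g*\rho)=\rho$. For a function $v$ on $\Lambda$, put

$$\nabla v(z)=\max_{e\in\mathcal S}|v(z+e)-v(z)|,\qquad\bar v=|v|+\nabla v .$$

**Lemma 1.** *For $\|w\|\le\|z\|/2$ and $r\ge1$,*

$$g(z)\le C\langle z\rangle^{-2},\qquad|g(z+w)-g(z)|\le C\|w\|\langle z\rangle^{-3},\tag{1}$$

$$\frac{\sigma^2}2\sum_{z\in B_r}g(z)^2=\beta\log r+O(1).\tag{2}$$

*In particular $\nabla g\le C\langle\cdot\rangle^{-3}$, and the sum of $g$ over any ball of radius $r$ is at most $Cr^2$.*

*Proof.* For $z\ne0$ we have $g(-z)=G_*(z)+O(\langle z\rangle^{-3})$, where

$$G_*(x)=\frac1{2\pi^2\sqrt{\det\Gamma}\;x\cdot\Gamma^{-1}x}\quad(d=4),\qquad G_*(x,t)=\frac{\mathsf p\,e^{-x\cdot\Gamma^{-1}x/2t}}{2\pi t\sqrt{\det\Gamma}}\mathbf 1_{t>0}\quad(d=2).$$

For $d=4$ this is [15, Theorem 4.3.1]. For $d=2$ and $|x|\le t^{2/3}$, it is the local central limit theorem with uniform error $O(t^{-2})$ [15, Section 2.1]. For $|x|>t^{2/3}$, both terms are $O(e^{-c\sqrt{|x|}})$. For $t\le0$, both vanish.

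The function $G_*$ is smooth away from $0$. It is homogeneous of degree $-2$ under the dilations that scale $\|\cdot\|$. This gives (1), and lets us replace $\sum_{B_r}g^2$, with error $O(1)$, by

$$\int_{1<x\cdot\Gamma^{-1}x<r^2}G_*^2=\frac{\log r}{2\pi^2\sqrt{\det\Gamma}}\qquad\text{or}\qquad\frac1{\mathsf p}\int_1^{r^2}\!\!\int_{\mathbb R^2}G_*^2\,dx\,dt=\frac{\mathsf p\log r}{2\pi\sqrt{\det\Gamma}},$$

respectively. This proves (2). ∎

Define $\Psi v(z)=\log\mathbb E\exp\sum_iv(z+\xi_i)$.

**Lemma 2.** *Suppose $\sup|v|$ is smaller than a suitable constant. Then*

$$\Psi v=Pv+\tfrac{\sigma^2}2v^2+O(\bar v^3+\bar v\,\nabla v).\tag{3}$$

*If moreover $v\ge0$ off $D$ and $\phi+\Psi v\le v$ on $D$, then $\mathbb E_ze^{L_D[\phi]}\le e^{v(z)}$.*

*Proof.* The sum $\Sigma=\sum_iv(z+\xi_i)$ satisfies $|\Sigma|\le N\bar v(z)$ and $|\Sigma-Nv(z)|\le N\nabla v(z)$. By the exponential moment of $N$,

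$$\log\mathbb Ee^\Sigma=\mathbb E\Sigma+\tfrac12\operatorname{Var}\Sigma+O(\bar v^3).$$

This gives (3).

For the second claim, kill particles outside $D$. Add up $\phi$ over the particles of generations less than $n$ and $v$ over those of generation $n$. The exponential of this sum is a supermartingale. The tree is a.s. finite, so Fatou's lemma gives the claim. ∎

For $r\ge1$, let $\eta_r=\mathbf 1_{B_r}/|B_r|$ and $\omega_r(z)=\min(\langle z\rangle/r,\ r/\langle z\rangle)$.

**Lemma 3.** *If $|\rho|\le\langle\cdot\rangle^{-4}$, then*

$$g*\rho(z)=g(z)\sum_{\|w\|\le\|z\|}\rho(w)+O(\langle z\rangle^{-2}).\tag{4}$$

*Also, $g*\eta_r\le Cr^{-2}$ and*

$$g*\eta_r(z)=g(z)\mathbf 1_{\|z\|\ge r}+O(\langle z\rangle^{-2}\omega_r(z)).\tag{5}$$

*Proof.* Split $\sum_wg(z-w)\rho(w)$ into the ranges $\|w\|\le\|z\|/2$, $\ \|z\|/2<\|w\|\le2\|z\|$ and $\|w\|>2\|z\|$. By (1), their contributions to the error in (4) are at most constants times

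$$\langle z\rangle^{-3}\sum_{\|w\|\le\|z\|}\langle w\rangle^{-3},\qquad\langle z\rangle^{-4}\sum_{\|w\|\le2\|z\|}\big(g(z-w)+g(z)\big),\qquad\sum_{\|w\|>2\|z\|}\langle w\rangle^{-6}.$$

Each is $O(\langle z\rangle^{-2})$.

The bound $g*\eta_r\le Cr^{-2}$ follows from Lemma 1, and gives (5) for $\|z\|<2r$. For $\|z\|\ge2r$, use the second bound in (1). ∎

For fixed $b>1$, define

$$q_b(r)=\frac1{\beta(bT-\log r)},\qquad1\le r\le R .$$

This function is increasing, is of order $1/T$, and solves $dq/d\log r=\beta q^2$. Integration by parts in (2) gives, for $1\le r_1\le r_2\le R$,

$$\frac{\sigma^2}2\sum_{r_1\le\|w\|<r_2}q_b(\|w\|)^2g(w)^2=q_b(r_2)-q_b(r_1)+O(T^{-2}).\tag{6}$$

The same holds if the sphere $\|w\|=r_2$ is included.

## 3. The upper bound at one site

**Proposition 4.** *Fix $b>1$ and let $\lambda=1/(b\beta T)$. For large $R$, all $z\in\Lambda$ and all $\ell>0$,*

$$\mathbb E_ze^{\lambda L_{B_R}(0)}\le1+CT^{-1}\langle z\rangle^{-2},\qquad\mathbb P_z(L_{B_R}(0)\ge\ell)\le C\langle z\rangle^{-2}e^{-\lambda\ell}.$$

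*Proof.* Take $q=q_{b'}$ with $1<b'<b$, and set

$$\psi(z)=T^{-5/2}\langle z\rangle^{-4}+T^{-7/4}\langle z\rangle^{-5},\qquad\rho=\lambda\mathbf 1_{\{0\}}+\Big(\tfrac{\sigma^2}2q(\langle\cdot\rangle)^2g^2+\psi\Big)\mathbf 1_{B_R}.$$

Let $v=g*\rho\ge0$ and $m(z)=\sum_{\|w\|\le\|z\|}\rho(w)$. Then $m=O(1/T)$ and $\nabla m=O(T^{-7/4})$. By (4),

$$v=mg+O(T^{-7/4}\langle z\rangle^{-2}).$$

Hence

$$\bar v\le CT^{-1}\langle z\rangle^{-2},\qquad\nabla v\le CT^{-1}\langle z\rangle^{-3}+CT^{-7/4}\langle z\rangle^{-2}.$$

Since $q(1)-\lambda\ge c/T$, (6) gives, for $z\in B_R$,

$$m(z)=\lambda+q(\langle z\rangle)-q(1)+O(T^{-3/2})\le q(\langle z\rangle).$$

So by (3), on $B_R$ and for large $R$,

$$\Psi v-Pv\le\tfrac{\sigma^2}2q(\langle z\rangle)^2g^2+CT^{-11/4}\langle z\rangle^{-4}+CT^{-2}\langle z\rangle^{-5}\le\rho-\lambda\mathbf 1_{\{0\}}.$$

As $\rho=v-Pv$, Lemma 2 with $\phi=\lambda\mathbf 1_{\{0\}}$ gives the first claim.

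For the second claim we may assume $\ell\ge1$. Apply Markov's inequality to $e^{\lambda L_{B_R}(0)}-1$, and use $e^{\lambda\ell}-1\ge ce^{\lambda\ell}/T$. ∎

## 4. The lower bound at one site

Define the set of target sites by

$$\mathcal X=\{x:R\le|x|\le2R\}\quad(d=4),\qquad\mathcal X=\{(x,R^2)\in\Lambda:|x|\le R\}\quad(d=2,\ R^2\in\mathbb N).$$

In both cases $|\mathcal X|\asymp R^d$, and any ball of radius $r\ge1$ contains at most $Cr^d$ points of $\mathcal X$. Every $x\in\mathcal X$ satisfies $R\le\|x\|\le2R$. By the proof of Lemma 1, it also satisfies $g(-x)\ge cR^{-2}$.

In Sections 4–6, $D=B_{KR}$. The Markov property at the exit time from $D$, together with (1), gives

$$G_D(z,y)\ge g(z-y)-C\big((K-3)R\big)^{-2}\qquad(\|y\|\le3R),\tag{7}$$

with $C$ independent of $K$. We fix $K\ge4$ so large that

$$G_D(0,x+w)\ge cR^{-2}\qquad(x\in\mathcal X,\ \|w\|\le R/T).\tag{8}$$

**Proposition 5.** *For fixed $a>0$, uniformly in $x\in\mathcal X$,*

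$$\mathbb P(L_D(x)\ge a\beta T^2)=R^{-2-a+o(1)}.$$

*Proof.* Put $Y=L_D(x)/(\beta T^2)$. Since $D\subset x+B_{(K+2)R}$, Proposition 4 gives, for each fixed $b>1$,

$$\mathbb P(Y\ge y)\le CR^{-2-y/b}\qquad\text{for all }y>0.\tag{9}$$

It remains to prove the lower bound.

*Step 1: a recursion for the moments.* Let

$$m_k(z)=\mathbb E_{x+z}\binom{L_D(x)}k,\qquad\underline m_k(z)=\min_{e\in\mathcal S}m_k(z+e),$$

$$\rho_1=\mathbf 1_{\{0\}},\qquad\rho_k=\frac{\sigma^2}2\sum_{l=1}^{k-1}\underline m_l\,\underline m_{k-l}\quad(k\ge2).$$

For $k\ge2$, count only the $k$-sets of particles that descend from exactly one or exactly two children of the root. Since $\mathbb EN(N-1)=\sigma^2$, we get $m_k\ge Pm_k+\rho_k$ on $D-x$. This also holds for $k=1$. Iterating,

$$m_k(z)\ge\sum_wG_D(x+z,x+w)\rho_k(w).\tag{10}$$

Let $r_j=e^{j\sqrt T}$ and $J=\lfloor\sqrt T\rfloor-1$, so that $r_J\le R/T$. Put $Q_k(j)=\sum_{w\in B_{r_j}}\rho_k(w)$.

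If $0\le j<J$ and $Tr_j\le\|z\|<r_{j+1}$, then (1), (7) and (10) give

$$\underline m_l(z)\ge Q_l(j)\big(g(z)-CT^{-1}\|z\|^{-2}\big)_+ .$$

Sum the resulting bound on $\rho_k(z)$ over these $z$, using (2). With $\gamma=\beta(\sqrt T-2\log T)$, we obtain

$$Q_1(j)=1,\qquad Q_k(j+1)\ge Q_k(j)+\gamma\sum_{l=1}^{k-1}Q_l(j)Q_{k-l}(j).\tag{11}$$

*Step 2: solving the recursion.* The following induction is modelled on the usual height bound for random binary search trees. Let

$$\pi_k(H)=\big(1-(k-1)^2(2/3)^H\big)_+ .$$

We claim that, for integers $0\le H\le j\le J$ and with $0^0=1$,

$$Q_k(j)\ge\pi_k(H)\,\big(\gamma(j-H)\big)^{k-1}.\tag{12}$$

This is trivial if $k=1$ or $H=0$. Otherwise, by (11) and induction on $H$,

$$Q_k(j)\ge\gamma^{k-1}\Big(\sum_{i=0}^{j-H}i^{k-2}\Big)\sum_{l=1}^{k-1}\pi_l(H-1)\pi_{k-l}(H-1).$$

The first sum is at least $(j-H)^{k-1}/(k-1)$. The second is at least $(k-1)\pi_k(H)$, because $(1-s)_+(1-t)_+\ge1-s-t$ for $s,t\ge0$, and $\sum_{l<k}(l-1)^2\le(k-1)^3/3$. This proves (12).

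Now take $k=\lfloor aT\rfloor$ and $H=\lceil6\log T\rceil$. Then $\pi_k(H)\to1$ and $\gamma(J-H)\sim\beta T$. By (8), (10) and $k!\ge(k/e)^k$,

$$\mathbb EY^k\ge\frac{k!\,cR^{-2}Q_k(J)}{(\beta T^2)^k}\ge R^{-2+a\log a-a-o(1)}.\tag{13}$$

*Step 3: from the moment to the tail.* Fix $0<\delta<a$. The function $a\log y-y$ is strictly concave and has its maximum at $y=a$. So for $b$ close enough to $1$,

$$\sup_{y>0,\ |y-a|\ge\delta}(a\log y-y/b)<a\log a-a .$$

By (9) and (13), the range $|y-a|\ge\delta$ therefore contributes a vanishing fraction of

$$\mathbb EY^k=\int_0^\infty ky^{k-1}\mathbb P(Y\ge y)\,dy .$$

The remaining range contributes at most $(a+\delta)^k\,\mathbb P(Y\ge a-\delta)$. Hence $\mathbb P(Y\ge a-\delta)\ge R^{-2-a-\delta-o(1)}$. Replace $a$ by $a+\delta$ and let $\delta\downarrow0$. ∎

## 5. An inequality for two annuli

For $x\in\mathcal X$ and $0\le s<1$, define the normalized average local time

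$$Y_s(x)=\frac{L_D[\eta_{R^s}(\cdot-x)]}{\beta T^2}.$$

Thus $Y_0(x)=L_D(x)/(\beta T^2)$. By convention, set $Y_1(x)=0$. For $0\le s<t\le1$ and $b>1$, let

$$\Xi(x;s,t,b)=\frac{Y_s(x)}{b-s}-\frac{Y_t(x)}{b-t}.$$

This quantity plays the role of a normalized log-likelihood ratio for the annulus of radii $R^s$ and $R^t$ around $x$.

**Proposition 6.** *Fix $y>0$ and parameters $(s_j,t_j,b_j)$ for $j=1,2$. Let $x_1,x_2\in\mathcal X$ satisfy one of the following:*

1. *$x_1=x_2$ and $t_1\le s_2$;*
2. *$\|x_1-x_2\|\ge R^{t_1}$.*

*Put $\Xi_j=\Xi(x_j;s_j,t_j,b_j)$. Then, uniformly in such $x_1,x_2$,*

$$\mathbb P(\Xi_1+\Xi_2\ge y)\le R^{-2-y+o(1)}.$$

*Proof. Step 1: the test function.* With $q_j=q_{b_j}$, define

$$f_j(x_j+z)=q_j(\|z\|)\,g(z)\,\mathbf 1\{R^{s_j}\le\|z\|<R^{t_j}\},$$

$$\mu_j(x_j+z)=q_j(R^{s_j})\,\eta_{R^{s_j}}(z)-\mathbf 1_{t_j<1}\,q_j(R^{t_j})\,\eta_{R^{t_j}}(z),$$

and let $\rho_j=\mu_j+\frac{\sigma^2}2f_j^2$. Then $L_D[\mu_j]=T\,\Xi_j$.

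Combining (4), (5) and (6) gives

$$|g*\rho_j-f_j|(x_j+z)\le\frac C{\langle z\rangle^2}\Big(\frac1{T^2}+\frac{\omega_{R^{s_j}}(z)+\omega_{R^{t_j}}(z)}T\Big)+\frac C{TR^2}.\tag{14}$$

The last term accounts for the part of $\mu_j$ that is omitted when $t_j=1$. Put

$$v=g*(\rho_1+\rho_2)+C_0T^{-1}R^{-2},\qquad\phi=v-\Psi v .$$

By (14), $\sup|v|\le C/T$, and we can fix $C_0$ so that $v\ge0$ off $D$.

*Step 2: $\phi$ is close to $\mu_1+\mu_2$.* In the norms of $\ell^p(D)$,

$$\|f_j\|_2\le\frac C{\sqrt T},\qquad\|v-f_1-f_2\|_2\le\frac CT,\qquad\|\nabla v\|_2\le\frac CT,\qquad\|f_1f_2\|_1\le\frac C{T^2}.$$

We check these in order.

* The first follows from (2).
* The second follows from (14), since $\sum_z\langle z\rangle^{-4}\omega_r(z)^2\le C$ for every $r\ge1$.
* The third is Young's inequality, since $\nabla g\in\ell^2(\Lambda)$ and $\sum|\rho_j|\le C/T$.
* For the fourth, $f_1f_2=0$ in case 1. In case 2, let $\Delta=\|x_1-x_2\|$. Each point of the support of $f_1$ is within $2\Delta$ of both centres, and at least $\Delta/2$ from one of them. So $\|f_1f_2\|_1\le CT^{-2}\Delta^{-2}\sum_{B_{2\Delta}}g\le CT^{-2}$.

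By (3),

$$\phi-\mu_1-\mu_2=\tfrac{\sigma^2}2(f_1^2+f_2^2-v^2)+O(\bar v^3+\bar v\,\nabla v).$$

The four bounds and Cauchy–Schwarz therefore give

$$\|\phi-\mu_1-\mu_2\|_1\le CT^{-3/2}.\tag{15}$$

*Step 3: the tail of $W=L_D[\phi]$.* On $B_{R/2}$ we have $|\rho_j|\le CR^{-4}$ and $\bar v\le CR^{-2}$. Hence $|\phi|\le CR^{-4}$ there. Also $\|\phi\|_1\le C$. By Lemma 1,

$$\mathbb E|W|\le\sum_{z\in D}g(-z)|\phi(z)|\le CR^{-2}.$$

Lemma 2 gives $\mathbb Ee^W\le e^{v(0)}\le1+CR^{-2}$. So the nonnegative variable $e^W-1-W$ has mean at most $CR^{-2}$, and

$$\mathbb P(W\ge w)\le CR^{-2}e^{-w}\qquad(w\ge2).\tag{16}$$

Finally, Proposition 4 and a union bound give

$$\mathbb P\big(\max_zL_D(z)>T^{9/4}\big)\le CR^4e^{-cT^{5/4}},$$

which is smaller than any power of $R$. Off this event, (15) gives $|W-T(\Xi_1+\Xi_2)|\le CT^{3/4}$. Now apply (16). ∎

## 6. Many thick points in one tree

**Proposition 7.** *Fix $0<a<d$ and $\varepsilon>0$. Then*

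$$\mathbb P\big(\#\{x\in\mathcal X:L(x)\ge a\beta T^2\}\ge R^{d-a-\varepsilon}\big)\ge R^{-2-o(1)}.$$

*Proof.* Fix an integer $m>\max(1,1/a)$. Let $\mathcal I=\{1/m,\dots,(m-1)/m\}$ and $y_s=a(1-s)^2+m^{-2}$. Define

$$E_x=\{Y_0(x)\ge a,\ \text{and } Y_s(x)\le y_s\text{ for all }s\in\mathcal I\},\qquad\mathcal N=\sum_{x\in\mathcal X}\mathbf 1_{E_x}.$$

*First moment.* Let $s\in\mathcal I$ and $1<b'<b$. On $\{Y_0(x)\ge a,\ Y_s(x)>y_s\}$,

$$\Xi(x;0,s,b)+\Xi(x;s,1,b')\ge\frac ab+y_s\Big(\frac1{b'-s}-\frac1{b-s}\Big).$$

At $b=b'=1$, the right side equals $a$, and its derivative in $b$ is $m^{-2}(1-s)^{-2}>0$. It therefore exceeds $a$ for suitable $1<b'<b$.

By case 1 of Proposition 6, this event has probability at most $R^{-2-a-c}$. Proposition 5 now gives

$$\mathbb P(E_x)=R^{-2-a+o(1)},\qquad\mathbb E\mathcal N=R^{d-a-2+o(1)}.$$

*Second moment.* For $x,x'\in\mathcal X$, let $s$ be the largest element of $\mathcal I$ with $R^s\le\|x-x'\|$. Let $s=0$ if there is none. At most $CR^{d+d(s+1/m)}$ pairs have a given value of $s$.

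If $s>0$, then on $E_x\cap E_{x'}$,

$$\Xi(x';0,s,b)+\Xi(x;0,1,b)\ge\frac{2a}b-\frac{y_s}{b-s}.$$

As $b\downarrow1$, the right side tends to a limit of at least $a+as-1/m$. By case 2 of Proposition 6,

$$\mathbb P(E_x\cap E_{x'})\le R^{-2-a-as+1/m+o(1)}.$$

For $s=0$, the same bound follows from Proposition 5. Since $a<d$, summing over pairs yields

$$\mathbb E\mathcal N^2\le R^{2(d-a)-2+(d+1)/m+o(1)}.$$

*Conclusion.* By (F1) when $d=2$, and (F3) when $d=4$, we have $\mathbb P(\mathcal N>0)\le R^{-2+o(1)}$. Hence the event $\{\mathcal N<R^{d-a-\varepsilon}\}$ contributes $o(\mathbb E\mathcal N)$ to the mean. Cauchy–Schwarz gives

$$\mathbb P(\mathcal N\ge R^{d-a-\varepsilon})\ge\frac{(\mathbb E\mathcal N)^2}{4\,\mathbb E\mathcal N^2}\ge R^{-2-(d+1)/m-o(1)}.$$

Since $m$ can be arbitrarily large, the proposition follows. ∎

## 7. Proofs of Theorems 1 and 2

Let $\mathcal N_\alpha$ be the number of thick points counted in the theorem, now for any $\alpha>0$. It suffices to show that, for each $\varepsilon>0$, the following hold with conditional probability tending to one:

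$$\mathcal N_\alpha\le n^{1-\alpha+\varepsilon}\quad(\alpha>0),\qquad\mathcal N_\alpha\ge n^{1-\alpha-\varepsilon}\quad(0<\alpha<1).$$

Indeed, these bounds give $\mathcal N_\alpha=0$ for $\alpha>1$ and $\mathcal N_\alpha>0$ for $\alpha<1$, which identifies the maximum. Below, $\delta>0$ is small and fixed.

### 7.1 Theorem 1

*Upper bound.* Let $R=\sqrt n\log n$. By (F3), outside an event of probability $o(1/n)$, all particles of generation at most $n$ lie in the space-time ball $B_{R/2}$.

This ball contains $O(R^2)$ points $y=(x,n)$. Each satisfies $\langle y\rangle^2\ge n$ and $B_{R/2}\subset y+B_R$. Since $\beta T\sim\kappa_2\log n$, Proposition 4 gives

$$\sum_y\mathbb P\big(L_{B_{R/2}}(y)\ge\alpha\kappa_2(\log n)^2\big)\le n^{-\alpha+o(1)}.$$

Divide by $\mathbb P(Z_n>0)\asymp1/n$ and apply Markov's inequality.

*Lower bound.* Let $k=\lfloor n^{1-\delta}\rfloor$, $R=\sqrt k$ and $a=2\alpha/(1-2\delta)^2<2$. Then $a\beta T^2\ge\alpha\kappa_2(\log n)^2$ for large $n$.

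Call a particle of generation $n-k$ *good* if its recentred subtree satisfies the event of Proposition 7 with $\varepsilon=\delta$. These particles are good independently, each with probability at least $n^{-1+\delta-o(1)}$. So

$$\mathbb P(Z_{n-k}\ge n^{1-\delta/2},\text{ no particle is good})\le\exp(-n^{\delta/2-o(1)}).$$

By (F1), a good particle exists with conditional probability tending to one. Its descendants alone give $\mathcal N_\alpha\ge R^{2-a-\delta}=n^{1-\alpha-O(\delta)}$. ∎

### 7.2 Theorem 2

Let $\mathcal C_n$ be either conditioning event. By (F3) and Proposition 7,

$$\mathbb P(M\ge r)=r^{-2+o(1)}.\tag{17}$$

With (F2), this shows $\mathbb P(\mathcal C_n)\ge n^{-2}$ for large $n$.

Let $m=\lceil n^{1/2-\delta}\rceil$ and $\tau=\min\{k:Z_k\ge m\}$. We first show that

$$\mathbb P(\tau<\infty\mid\mathcal C_n)\to1.\tag{18}$$

By (F1), a generation of size less than $m$ has no descendants $m$ generations later with probability at least $c$. Hence

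$$\mathbb P(\tau=\infty,\ \mathcal H\ge n^{1/2-\delta/2})\le\exp(-cn^{\delta/2}).$$

If instead $\tau=\infty$ and $\mathcal H<n^{1/2-\delta/2}$, then $\zeta\le m(\mathcal H+1)<n$. Also, by (F3), $\mathbb P(\mathcal H<n^{1/2-\delta/2},\,M\ge n^{1/4})=o(n^{-2})$. This proves (18).

*Lower bound.* Take $R=n^{1/4-\delta}$ and $a=4\alpha/(1-4\delta)^2<4$, so that $a\beta T^2=\alpha\kappa_4(\log n)^2$.

Given $\tau<\infty$, there are at least $m$ independent subtrees rooted in generation $\tau$. The probability that none satisfies the event of Proposition 7 with $\varepsilon=\delta$ is at most $\exp(-n^{\delta-o(1)})$. By (18), with conditional probability tending to one, $\mathcal N_\alpha\ge R^{4-a-\delta}=n^{1-\alpha-O(\delta)}$.

*Upper bound.* Now take $R=n^{1/4+\delta}$, $B=B_{R/2}$ and $\ell=\lceil\alpha\kappa_4(\log n)^2\rceil$. By (17), or by (F2) and (F3), we have $\mathbb P(M<R/2\mid\mathcal C_n)\to1$. So we may replace $L$ by $L_B$. Proposition 4 with $b=1+\delta$ gives

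$$\sum_{x\in B}\mathbb P(L_B(x)\ge\ell)\le CR^2e^{-\ell/(b\beta T)}\le n^{1/2-\alpha+O(\delta)}.\tag{19}$$

For $\mathcal C_n=\{M\ge n^{1/4}\}$, divide by $\mathbb P(\mathcal C_n)=n^{-1/2+o(1)}$ and apply Markov's inequality.

For $\mathcal C_n=\{\zeta=n\}$ we use a random pruning. On $\{\tau<\infty\}$, choose $j=\lfloor m/(2\ell)\rfloor$ particles of generation $\tau$ uniformly without replacement, and delete their strict descendants. Let $L'_B\le L_B$ be the local time of what remains. Two observations apply.

* Given the whole process, each particle is deleted with probability at most $j/m\le1/(2\ell)$. So if $L_B(x)\ge\ell$, then $L'_B(x)\ge\ell$ with probability at least $1/2$.
* Given the pruned process and the chosen particles, their $j$ subtrees are independent copies of the original tree. By (F2), the conditional probability of $\zeta=n$ is at most $Cj^{-2}$.

Therefore

$$\mathbb P(L_B(x)\ge\ell,\ \tau<\infty,\ \zeta=n)\le Cj^{-2}\,\mathbb P(L_B(x)\ge\ell).$$

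Sum over $x$ using (19), and divide by $\mathbb P(\zeta=n)\asymp n^{-3/2}$. The result is at most $n^{1-\alpha+O(\delta)}$. Markov's inequality and (18) finish the proof. ∎

## 8. Proof of Theorem 3

By translation, we estimate $\mathbb P_z(L(0)\ge\ell)$ with $z=-x$. Here $M$ still denotes the largest distance from the origin. The infimum $I=I(x,\ell)$ is attained at

$$t_*=\max\big(\log\langle z\rangle,\ \sqrt{\ell/(2\beta)}\big),$$

and $t_*\to\infty$. Fix $0<\varepsilon<1/4$.

*Upper bound.* Put $\lambda=(1-\varepsilon)/(\beta T)$. We claim that for $R\ge R_0(\varepsilon)$, all $z$ and all $\ell\ge1$,

$$\mathbb P_z(L(0)\ge\ell,\ R/2\le M<R)\le R^{-2+2\varepsilon}e^{-\lambda\ell}.\tag{20}$$

For $|z|\ge R/4$, this follows from Proposition 4. For the remaining $z$, let

$$h_1(z)=\mathbb E_z[e^{\lambda L(0)};M<R],\qquad h_2(z)=\mathbb E_z[e^{\lambda L(0)};M<R/2],\qquad w=h_1-h_2 .$$

Proposition 4 gives $0\le h_2\le h_1\le1+CT^{-1}\langle z\rangle^{-2}$. On $B_{R/4}$, both functions satisfy

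$$h(z)=e^{\lambda\mathbf 1_{z=0}}\,\mathbb E\prod_ih(z+\xi_i).$$

Telescope the difference of the two products. Using the exponential moment of $N$ and $\max_{e\in\mathcal S}w(z+e)\le CPw(z)$, we get

$$w\le(1+CT^{-1}\langle z\rangle^{-2})\,Pw\qquad\text{on }B_{R/4}.$$

On the boundary $\partial=(B_{R/4}+\mathcal S)\setminus B_{R/4}$, Proposition 4 and (F3) give

$$w(z)\le\mathbb E_z[e^{\lambda L_{B_R}(0)}-1]+\mathbb P_z(M\ge R/2)\le R^{-2+o(1)}.$$

Let $f=g*\langle\cdot\rangle^{-2-\varepsilon}$. Since $g\asymp\langle\cdot\rangle^{-2}$ on $\mathbb Z^4$, we have $f\asymp\langle\cdot\rangle^{-\varepsilon}$ and

$$Pf=f-\langle z\rangle^{-2-\varepsilon}\le(1-c\langle z\rangle^{-2})f .$$

For large $R$, a positive maximum of $w/f$ over $B_{R/4}\cup\partial$ therefore cannot be attained in $B_{R/4}$. Hence $w\le R^{-2+\varepsilon+o(1)}$ on $B_{R/4}$, and Markov's inequality gives (20).

The left side of (20) vanishes unless $R>|z|$. In that case the right side is at most $R^{-2\varepsilon}e^{-(1-2\varepsilon)I}$, which we sum over $R=2^kR_0$, $k\ge1$.

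The event $\{M<R_0\}$ can occur only if $|z|<R_0$. By Proposition 4, it contributes at most $CR_0^2e^{-(1-\varepsilon)I}$. Altogether,

$$\mathbb P_z(L(0)\ge\ell)\le Ce^{-(1-2\varepsilon)I}.$$

*Lower bound.* Take $R=e^{t_*}\ge|z|$ and write $\ell=a_0\beta T^2$. Then $0<a_0\le2$ and $I=(2+a_0)T$.

Let $a$ be the smallest multiple of $\varepsilon$ exceeding $a_0$. It takes only finitely many values. So for large $R$, Proposition 5 gives

$$\mathbb P_y(L(0)\ge\ell)\ge p:=R^{-2-a-\varepsilon}\qquad(R\le|y|\le2R).$$

Let $U$ count the particles that are the first on their ancestral line to lie outside $B_R$. Then $\mathbb E_yU=1$ for every starting point $y$. Decomposing pairs according to their last common ancestor gives

$$\mathbb E_zU(U-1)=\sigma^2\sum_yG_{B_R}(z,y)\le CR^2 .$$

By the branching property,

$$\mathbb P_z(L(0)\ge\ell)\ge\mathbb E_z[1-(1-p)^U]\ge p-Cp^2R^2\ge p/2\ge\tfrac12e^{-(1+\varepsilon)I}.$$

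Letting $\varepsilon\downarrow0$ proves the theorem. ∎

## 9. Proof of Theorem 4

Now $P$ and $p_n$ denote the transition operator and the $n$-step law of the $\theta$-walk $(S_n)$ on $\mathbb Z^d$. Recall that $p_n\le C(n+1)^{-d/2}$.

The functions $u_n(x)=\mathbb E_xe^{\lambda Z_n(0)}-1$ satisfy

$$u_{n+1}=F(Pu_n),\qquad F(y)=\mathbb E(1+y)^N-1 .$$

We have $F(y)\ge y+\frac{\sigma^2}2y^2$ for all $y\ge0$, and $F(y)\le y+Cy^2$ for small $y\ge0$.

*Positivity of $\lambda_*$* (as in [14]). Let $\varepsilon_0=e^\lambda-1$ and $\varepsilon_{n+1}=\varepsilon_n(1+C\varepsilon_n(n+1)^{-d/2})$. For small $\lambda$, we have $\varepsilon_n\le2\varepsilon_0$ for all $n$, since $d\ge3$. Induction gives $u_n\le\varepsilon_np_n$. Thus $\lambda_*>0$.

*Upper bound.* Fix $0<\lambda<\lambda'<\lambda_*$, and let $u_n$ and $u_n'$ be the corresponding functions.

For given $n,k,x$, the numbers $y_j=P^{k-j}u'_{n+j}(x)$, $0\le j\le k$, are bounded by a constant. By Jensen's inequality, $y_{j+1}\ge y_j+\frac{\sigma^2}2y_j^2$. If $y_0>0$, it follows that $1/y_j-1/y_{j+1}\ge c$, as in Fujita's blow-up argument. Hence

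$$P^ku'_n\le C/(k+1).$$

Let $\nu=1-\lambda/\lambda'$. For integers $i\ge0$ we have $e^{\lambda i}-1\le C(e^{\lambda'i}-1)^{1-\nu}i^\nu$. Hölder's inequality therefore gives

$$P^ku_n\le C(P^ku_n')^{1-\nu}p_{n+k}^\nu\le C(k+1)^{\nu-1}(n+k+1)^{-\nu d/2}.\tag{21}$$

In particular $u_n\to0$ uniformly. Since $Pu_n\le u_{n+1}$, there are $C_1$ and $n_0$ such that $u_{n+1}\le e^{C_1u_{n+1}}Pu_n$ for $n\ge n_0$. Iterating, and using the symmetry of $P$, we get for $n\ge n_0$

$$\sum_xu_n(x)\le\sum_yu_{n_0}(y)\,\mathbb E_y\exp\Big(C_1\sum_{k\ge0}u_{n_0+k}(S_k)\Big).$$

Because $d>2$, (21) allows us to increase $n_0$ so that $C_1\sum_{k\ge0}P^ku_{n+k}\le1/2$ for all $n\ge n_0$. By the Markov property, the $j$th moment of the exponent is then at most $j!\,2^{-j}$ (Khasminskii's lemma). So the expectation is at most $2$.

Since $u_{n_0}$ is bounded and has finite support, $\sup_n\sum_xu_n(x)<\infty$. By (F1),

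$$\mathbb P(V_n\ge\ell\mid Z_n>0)\le\frac{Cn}{e^{\lambda\ell}-1}.$$

Letting $\lambda\uparrow\lambda_*$ proves the upper bound.

*Finiteness of $\lambda_*$.* Fix a step $e$ with $\theta(e)>0$. Let $c_0>0$ be the probability that a particle has at least two children taking that step. With $j=\lceil\log_2m\rceil$, forcing a binary tree of depth $j$ gives

$$\mathbb P(Z_j(je)\ge m)\ge c_0^{2m}.\tag{22}$$

Hence $\lambda_*<\infty$.

*Lower bound.* Let $\lambda>\lambda_*$. The quantities $e^{\lambda\ell}\,\mathbb P(Z_k(x)\ge\ell)$ are unbounded over $k$, $x$ and $\ell\ge1$. Otherwise every smaller exponent would have uniformly bounded exponential moments.

Fix $k,x,\ell$ with $\mathbb P(Z_k(x)\ge\ell)\ge c_0^{-2}e^{-\lambda\ell}$. Require this event of each of the $m$ particles in (22). This gives

$$\mathbb P(V_{j+k}\ge m\ell)\ge e^{-\lambda m\ell}.$$

Take $m=\lfloor(1-\delta)\log n/(\lambda\ell)\rfloor$, so that this probability is at least $n^{-1+\delta}$.

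By (F1), generation $n-j-k$ has at least $n^{1-\delta/2}$ particles with conditional probability tending to one. The probability that it has this many particles and none of their subtrees succeeds is at most $\exp(-n^{\delta/2})$. Hence $\mathbb P(V_n\ge m\ell\mid Z_n>0)\to1$. Let $\delta\downarrow0$ and $\lambda\downarrow\lambda_*$. ∎
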